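\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}

\title{Slotted ALOHA with independent sources can be stable\\
outside the capacity region of the collision channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study slotted ALOHA with $N$ buffered users that are fed by mutually independent, finite-state, ergodic Markov sources. It has long been conjectured that the arrival rates which this protocol can stabilise form, up to closure, the Massey--Mathys capacity region of the collision channel. We show that for such sources this is false for every $N\geq3$. Treating the critically loaded queues as a cause of vacations for the stable ones, and expanding to second order around the critical point, we prove that every boundary point at which all users are active can be exceeded. Two non-Bernoulli sources suffice. Three identical sources can carry a total load of $0.45$, against the conjectured maximum of $4/9$. For $N$ identical sources the largest possible excess is of order at least $1/N$ and at most $(\log N)/N$. The special case in which all arrivals are independent from slot to slot is not decided here.
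\end{abstract}

\section{Introduction}\label{sect:intro}

The subject of this paper is slotted ALOHA with finitely many users and infinite buffers. In every slot, user $i$ transmits with a fixed probability $p_i$ if it has a packet, and the packet leaves if nobody else transmits. This is the basic model of random access in communication networks. We ask which vectors of arrival rates can be made stable by a suitable choice of the $p_i$.

There is a natural candidate. If all buffers are permanently occupied, user $i$ has throughput $p_i\prod_{j\neq i}(1-p_j)$, and the vectors dominated by such throughputs form a region $\C$. Massey and Mathys \cite{massey} proved that $\C$ is also the Shannon capacity region of the collision channel without feedback. For two users, the stability conditions of Tsybakov and Mikhailov \cite{tsybakov} and Rao and Ephremides \cite{rao} give exactly $\C$, up to closure, and they involve the arrival processes only through their rates. The conjecture that the two regions coincide for any number of users goes back to \cite{rao}, where arrivals are Bernoulli. Ephremides and Hajek \cite{union} discuss this coincidence in their survey of the relations between information theory and networking.

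Beyond two users the problem is much harder, because the stability conditions for given $p_i$ contain unknown stationary probabilities of smaller systems (Szpankowski \cite{szpankowski}). Anantharam \cite{anantharam} proved the equality for a particular arrival law in which the users are correlated, by showing that the queues are then positively correlated. He left open whether the region depends on the arrival law. Luo and Ephremides \cite{luo} showed that a conjectured monotonicity property would give the equality regardless of the arrival distributions. Bordenave, McDonald and Proutiere \cite{bordenave} considered independent Markov-modulated sources, and proved that treating the queues as independent gives the correct stability condition in a many-user limit. Xie and Weber \cite{xie} record the problem as open for independent arrival processes and more than two users, with $\C$ as the conjectured answer.

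Our main contribution is a negative answer for independent Markov sources. For every $N\geq3$, and every point on the outer boundary of $\C$ with positive coordinates, we construct a stable system in which all users have strictly larger rates. Hence the stability region depends on the arrival statistics even after optimisation over the transmission probabilities. The sources are irreducible and aperiodic, so that they share no clock and cannot take turns. We also determine, up to a logarithmic factor, by how much the conjectured value can be exceeded when there are many identical users. Our sources have memory, and we neither prove nor disprove the conjecture for Bernoulli arrivals.

The approach is taken from the heavy-traffic analysis of $k$-limited polling systems by Boon and Winands \cite{boon}, which in turn builds on Morrison and Borst \cite{morrison}. In \cite{boon} a critically loaded queue is never empty, so that the stable queue experiences it merely as a sequence of vacations. The behaviour of the critical queue then follows by averaging over this vacation system and expanding in the distance $\delta$ to criticality. The terms of order $1$ and $\delta$ cancel, and the answer appears at order $\delta^2$. The same happens here. The difference is that our vacation system contains at least two interacting queues, and the sign of the second-order term is the sign of their correlation. To make the reduction rigorous we use the dominant systems of \cite{rao,szpankowski}.

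The remainder of the text has three parts. Section~\ref{sect:model} describes the model. Section~\ref{sect:analysis} contains the analysis and ends with the main result, and Section~\ref{sect:final} discusses its meaning and what remains open. Two longer proofs are placed in the appendices.

\section{Model description and notation}\label{sect:model}

There are $N$ users. The \emph{source} of user $i$ is an irreducible aperiodic Markov chain $H_i(t)$ on a finite set, and the number of arrivals $A_i(t)\in\{0,1\}$ in slot $t$ is a function of $H_i(t)$. The \emph{rate} of the source is the stationary mean of $A_i(t)$. Bernoulli arrivals are a special case. Let $B_i(t)$ be Bernoulli variables with mean $p_i$. The $N$ sources and all variables $B_i(t)$ are mutually independent. The queue lengths satisfy
\[
Q_i(t+1)=Q_i(t)-T_i(t)\prod_{j\neq i}\big(1-T_j(t)\big)+A_i(t),\qquad T_i(t)=B_i(t)\one\{Q_i(t)>0\}.
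\]
We call the system \emph{stable} if $\{Q(t):t\geq0\}$ is tight for every initial state. Equivalently, from every initial state the countable Markov chain $(Q,H)$ enters a positive recurrent class with probability one.

The Massey--Mathys region is the compact set
\[
\C=\bigcup_{p\in[0,1]^N}\{\lambda:0\leq\lambda\leq\theta(p)\},\qquad\text{where}\qquad\theta_i(p)=p_i\prod_{j\neq i}(1-p_j).
\]
Its outer boundary consists of the points $\theta(r)$ with $\sum_ir_i=1$ \cite{massey}. For such an $r$ with positive coordinates, the expression
\[
\sum_ir_i\log\theta_i(p)=\sum_i\big(r_i\log p_i+(1-r_i)\log(1-p_i)\big)
\]
is maximal at $p=r$. Therefore
\begin{equation}
(1+\varepsilon)\theta(r)\notin\C\qquad\text{for every }\varepsilon>0.\label{outside}
\end{equation}

We need one family of sources. For $0<\lambda<1$ and large $n$, the \emph{frame source} $\mathcal F(n,\lambda)$ divides time into frames whose lengths are independent and equal to $n$ or $n+1$, each with probability $1/2$. One packet arrives in each of the first $\lceil\lambda(n+\frac12)\rceil$ slots of a frame, and none in the other slots. The position within the current frame is an irreducible Markov chain, which is aperiodic because $n$ and $n+1$ are coprime. The rate of this source lies in $[\lambda,\lambda+1/n]$.

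Finally, $\T=\mathbb R/\Z$ is the circle, $|J|$ is the length of a set $J\subset\T$, and $x^+=\max(x,0)$.

\section{Analysis}\label{sect:analysis}

We divide the users into two groups. Users $1,\dots,k$ will have spare capacity, whereas users $k+1,\dots,N$ will be loaded almost critically. First we reduce the stability question to one stationary probability of a vacation system for the first group. We then bound this probability, for long frames, by means of a set of balance equations. These equations are analysed for $k=2$, and afterwards for $k$ proportional to $N$.

\subsection{The vacation system}

Fix $k<N$, $p\in(0,1)^N$ and a positive vector $\lambda$, and put
\[
s=\prod_{j>k}(1-p_j),\qquad a_i=\lambda_i/s\quad(i\leq k).
\]
The \emph{vacation system} is the ALOHA system of users $1,\dots,k$ in which, independently in every slot, the channel is on vacation with probability $1-s$. During a vacation all transmissions fail. We assume that
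\begin{equation}
a_i<p_i\prod_{j\leq k,\,j\neq i}(1-p_j),\qquad i=1,\dots,k.\label{condA}
\end{equation}
The \emph{silence probability} of a stationary distribution of the vacation system is
\[
\E\prod_{i\leq k}\big(1-p_i\one\{Q_i>0\}\big),
\]
the probability that none of these $k$ users transmits. The next lemma is a version of the dominance argument of \cite{rao,szpankowski}.

\begin{lemma}\label{lem:vacation}
Suppose that the sources have rates $\lambda_1,\dots,\lambda_N$, that \eqref{condA} holds, and that every stationary distribution of the vacation system has silence probability at least $\tau_0$. If $\lambda_j<s\tau_0\,p_j/(1-p_j)$ for all $j>k$, then the $N$-user system is stable.
\end{lemma}

\begin{proof}
We use the following observation of Loynes \cite{loynes}. If a nonnegative integer sequence satisfies $X(t+1)\leq(X(t)-C(t))^++A(t)$, with $A(t),C(t)\in\{0,1\}$, then
\[
X(t)\leq X(0)+1+\max_{0\leq u\leq t}\sum_{v=u}^{t-1}\big(A(v)-C(v)\big).
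\]
By the ergodic theorem, $X$ is therefore tight if $(A,C)$ is stationary and ergodic with $\E A<\E C$. This remains true after conditioning on an event of positive probability, such as an initial state.

Modify the system by letting each user $j>k$ transmit whenever $B_j(t)=1$, using a dummy packet if necessary. Mark the modified system by a bar, and drive both systems with the same variables. If $Q(t)\leq\bar Q(t)$, then $T(t)\leq\bar T(t)$. If moreover $Q_i(t)=\bar Q_i(t)$, a departure from $\bar Q_i$ is accompanied by one from $Q_i$. Hence the inequality $Q\leq\bar Q$ is preserved, and it suffices to prove that $\bar Q$ is tight.

The first $k$ modified queues form the vacation system. For $i\leq k$, apply the observation with $C=B_i\prod_{j\neq i}(1-B_j)$, whose mean exceeds $\lambda_i$ by \eqref{condA}. It follows that the Markov chain $(\bar Q_1,\dots,\bar Q_k,H)$ is tight, and thus enters a positive recurrent class after an almost surely finite time. In the stationary version of any such class, the sequence $(A_j,C_j)$ with $C_j=B_j\prod_{l\neq j}(1-\bar T_l)$ is ergodic, and $\E C_j\geq s\tau_0\,p_j/(1-p_j)>\lambda_j$ for $j>k$. The observation, applied from the entrance time onwards, shows that $\bar Q_j$ is tight as well.
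\end{proof}

\subsection{Balance equations}

Give user $i\leq k$ the source $\mathcal F(n,\lambda_i)$ and measure time in units of $n$ slots. For large $n$ the frames of user $i$ start near the points $\phi_i+\Z$, where the \emph{phases} $\phi_1,\dots,\phi_k$ are independent and uniform on $\T$. The user is busy during an initial part of each frame. Accordingly, for $\beta\in[0,1]^k$ we introduce the arcs $J_i=[\phi_i,\phi_i+\beta_i)\subset\T$, and we call $\beta$ \emph{admissible} if
\begin{equation}
p_i\int_{J_i}\prod_{j\leq k,\,j\neq i}\big(1-p_j\one_{J_j}(y)\big)\,dy\leq a_i,\qquad i=1,\dots,k.\label{admissible}
\end{equation}

The admissible vectors form a nonempty compact set. Enlarging $J_j$ does not increase the left-hand side of \eqref{admissible} for $i\neq j$. The set is therefore closed under coordinatewise maxima, and it has a largest element $\beta(\phi)$. By \eqref{condA}, every $\beta_i(\phi)$ is smaller than one. If the $i$th inequality were strict, $\beta_i(\phi)$ could be increased. Thus the arcs of $\beta(\phi)$ satisfy the \emph{balance equations}
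\begin{equation}
p_i\int_{J_i}\prod_{j\leq k,\,j\neq i}\big(1-p_j\one_{J_j}(y)\big)\,dy=a_i,\qquad i=1,\dots,k.\label{balance}
\end{equation}
With these arcs we define
\begin{equation}
\tau(\phi)=\int_\T\prod_{i\leq k}\big(1-p_i\one_{J_i}(y)\big)\,dy.\label{tau}
\end{equation}
This is the minimum of the same integral over all admissible vectors. In particular, $\tau$ is lower semicontinuous and hence measurable.

\begin{lemma}\label{lem:frames}
Assume \eqref{condA}. For each large $n$, let $\tau_n$ be the silence probability of an arbitrary stationary distribution of the vacation system with sources $\mathcal F(n,\lambda_i)$. Then $\liminf_{n\to\infty}\tau_n\geq\E\tau(\phi)$.
\end{lemma}

The proof is given in Appendix~\ref{app:frames}. Together, the two lemmas yield the criterion that we use in all cases below.

\begin{proposition}\label{prop:criterion}
Assume \eqref{condA} and
\begin{equation}
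\lambda_j<\frac{s\,p_j}{1-p_j}\,\E\tau(\phi),\qquad j=k+1,\dots,N.\label{condB}
\end{equation}
For all sufficiently large $n$, the system is stable if each user $i\leq k$ has the source $\mathcal F(n,\lambda_i)$ and each user $j>k$ has any source of rate at most $\lambda_j+1/n$.
\end{proposition}

\begin{proof}
The inequalities \eqref{condA} and \eqref{condB} are strict. For large $n$ they survive when the rates are increased by $1/n$ and $\E\tau(\phi)$ is replaced by a slightly smaller constant $\tau_0$. Now apply Lemmas~\ref{lem:frames} and~\ref{lem:vacation}.
\end{proof}

\subsection{Two stable queues}

Take $k=2$. Write $\rho_i=a_i/p_i$, and let $w=|J_1\cap J_2|$ be the fraction of time during which both users are busy. Equations \eqref{balance} and \eqref{tau} become
\begin{equation}
\beta_1=\rho_1+p_2w,\qquad\beta_2=\rho_2+p_1w,\qquad\tau=1-a_1-a_2-p_1p_2w.\label{two}
\end{equation}
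We therefore need an upper bound on $\E w$. One case can be done at once.

\begin{example}\label{ex:three}
Let $N=3$, $p=(\frac12,\frac12,\frac38)$ and $\lambda_1=\lambda_2=\lambda_3=0.15$. Then $s=5/8$ and $a_1=a_2=0.24<1/4$, so \eqref{condA} holds. Both arcs have length $\beta=0.48+w/2$. With $v=\phi_2-\phi_1\in[0,1)$,
\[
w=(\beta-v)^++\big(\beta-(1-v)\big)^+.
\]
If both terms were positive, we would have $w=2\beta-1=w-0.04$. So at most one is positive, and solving for $w$ gives $w\leq2(0.48-v)^++2(0.48-(1-v))^+$. Hence $\E w\leq2\cdot0.48^2=0.4608$ and $\E\tau\geq0.52-0.1152=0.4048$. The right-hand side of \eqref{condB} is at least $\frac38\cdot0.4048=0.1518>\lambda_3$. Proposition~\ref{prop:criterion} applies, although the largest common rate in $\C$ is $4/27=0.1481\ldots$
\end{example}

For a general boundary point we use the following bound. Assuming that $\kappa=1-p_1-p_2$ is positive, put
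\begin{equation}
w_0=\frac{\rho_1+\rho_2-1}{\kappa},\qquad\gamma_1=1-\rho_1-p_2w_0,\qquad\gamma_2=1-\rho_2-p_1w_0.\label{w0}
\end{equation}

\begin{lemma}\label{lem:overlap}
If \eqref{condA} holds, $\kappa>0$ and $\gamma_1,\gamma_2<1/2$, then
\begin{equation}
\E w\leq w_0+\frac{\gamma_1^2}{2(1-p_1)}+\frac{\gamma_2^2}{2(1-p_2)}.\label{overlap}
\end{equation}
\end{lemma}

\begin{proof}
The idle arc $\T\setminus J_i$ ends at $\phi_i$ and has length $1-\beta_i$. Put $z=w-w_0$. By \eqref{two}, the intersection of the two idle arcs has length $1-\beta_1-\beta_2+w=\kappa z$. Thus $z\geq0$, and the idle arcs have lengths $\gamma_1-p_2z$ and $\gamma_2-p_1z$, both in $(0,1/2)$.

Represent $v=\phi_2-\phi_1$ in $(-\frac12,\frac12]$. If $v\geq0$, the idle arc of user 2 can meet that of user 1 only before $\phi_1$. Hence $\kappa z\leq(\gamma_2-p_1z-v)^+$, which implies
\[
z\leq\frac{(\gamma_2-v)^+}{1-p_2}.
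\]
In the same way, $z\leq(\gamma_1-|v|)^+/(1-p_1)$ if $v<0$. Integration over $v$ gives \eqref{overlap}.
\end{proof}

\subsection{Perturbation and the second-order term}

Let $N\geq3$ and let $r$ have positive coordinates with sum one. The two smallest coordinates are less than $1/2$, and we number the users so that these are $r_1$ and $r_2$. At $p=r$ and $\lambda=\theta(r)$ all queues are critically loaded. We move users 1 and 2 away from criticality by setting
\begin{equation}
p_1=\frac{r_1}{1-\delta},\qquad p_2=\frac{r_2}{1-\delta},\qquad p_j=r_j\quad(j\geq3).\label{perturbation}
\end{equation}

\begin{proposition}\label{prop:boundary}
For every sufficiently small $\delta>0$ there is an $\varepsilon>0$ such that \eqref{condA} and \eqref{condB} hold with $k=2$ and $\lambda=(1+\varepsilon)\theta(r)$.
\end{proposition}

\begin{proof}
We first take $\varepsilon=0$, so that $a_1=r_1(1-r_2)$ and $a_2=r_2(1-r_1)$. Then
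\[
\rho_1=(1-\delta)-p_2(1-\delta)^2,\qquad\rho_2=(1-\delta)-p_1(1-\delta)^2.
\]
For $i=1$, Condition \eqref{condA} reads $1-p_2-\rho_1>0$. This holds for small $\delta$, because the left-hand side is $(1-2r_2)\delta+\O(\delta^2)$. The case $i=2$ is symmetric. Furthermore, $\kappa$ tends to $1-r_1-r_2$, which is positive since $N\geq3$. Substitution in \eqref{w0} gives
\[
w_0=(1-\delta)^2-\frac{\delta^2}{\kappa},\qquad\gamma_1=\delta+\frac{p_2\delta^2}{\kappa},\qquad\gamma_2=\delta+\frac{p_1\delta^2}{\kappa}.
\]
We insert \eqref{overlap} in \eqref{two} and use $p_1p_2(1-\delta)^2=r_1r_2$. The term of order $1$ is $(1-r_1)(1-r_2)$, the terms of order $\delta$ cancel, and we are left with
\begin{equation}
\E\tau\geq(1-r_1)(1-r_2)+r_1r_2\,\Gamma\,\delta^2+\O(\delta^3),\label{second}
\end{equation}
where
\[
\Gamma=\frac1{1-r_1-r_2}-\frac1{2(1-r_1)}-\frac1{2(1-r_2)}>0.
\]
For $j\geq3$ we have $\theta_j(r)=(1-r_1)(1-r_2)\,s\,p_j/(1-p_j)$. So \eqref{second} implies \eqref{condB} for small $\delta>0$.

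Now fix such a $\delta$. All inequalities that we have verified are strict, and the quantities in \eqref{w0} and the bound \eqref{overlap} are continuous in $(a_1,a_2)$. Hence \eqref{condA} and \eqref{condB} persist for small $\varepsilon>0$.
\end{proof}

\subsection{Many identical users}

If all $N$ rates are equal, the largest total rate in $\C$ is $(1-1/N)^{N-1}$. When $N$ is large, two users can add very little to this value. A gain of order $1/N$ is obtained by placing a positive fraction of the users in the vacation system.

\begin{proposition}\label{prop:many}
Let $k=\lfloor N/36\rfloor$, $p_i=3/(2N)$ for $i\leq k$, and $p_j=1/N$ for $j>k$. Let $\eta=10^{-5}$. For all sufficiently large $N$, Conditions \eqref{condA} and \eqref{condB} hold with
\[
\lambda_1=\dots=\lambda_N=\Big(1+\frac\eta N\Big)\frac1N\Big(1-\frac1N\Big)^{N-1}.
\]
\end{proposition}

The proof is again a second-order expansion of \eqref{balance}, and can be found in Appendix~\ref{app:many}. We have not optimised the constants. The order of the gain cannot be improved by more than a logarithm.

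\begin{proposition}\label{prop:upper}
If a system whose $N$ sources all have rate $\lambda$ is stable, then
\[
N\lambda\leq\e^{-1}+\O\big((\log N)/N\big),
\]
with an absolute implied constant.
\end{proposition}

\begin{proof}
Suppose that $\lambda>\theta_i(p)$ for all $i$. By the strong law of large numbers, the partial sums of $A_i-B_i\prod_{j\neq i}(1-B_j)$ then tend to infinity for every $i$. If the initial queues are long enough, there is a positive probability that none of them ever empties, and on that event they all diverge. This contradicts stability. So $\lambda\leq\theta_i(p)\leq\exp(1-\sum_jp_j)$ for some $i$, that is, $\sum_jp_j\leq1+\log(1/\lambda)$.

Next, take a stationary distribution and write $q_i=p_i\one\{Q_i>0\}$. The increments of $Q_i$ are bounded and thus have mean zero, which gives $\E\,q_i\prod_{j\neq i}(1-q_j)=\lambda$. In particular $N\lambda\leq1$. Multiplying by $1-p_i$ and summing over $i$, we find
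\[
\lambda\Big(N-\sum_ip_i\Big)=\E\Big[\sum_iq_i\prod_{j=1}^N(1-q_j)\Big]\leq\sup_{x\geq0}x\e^{-x}=\e^{-1}.
\]
We may assume that $\lambda\geq1/(3N)$. Then $N\lambda\leq\e^{-1}+(1+\log3N)/N$.
\end{proof}

\subsection{Main result}

Let $R_N$ be the supremum of the total arrival rate over all stable systems, with arbitrary $p$, in which the $N$ sources are independent copies of one source. The preceding subsections combine into the following statement.

\paragraph{Main result:} For every $N\geq3$, slotted ALOHA with independent sources can be stable at rate vectors outside $\C$. More precisely:
\begin{enumerate}
\item Let $r$ have positive coordinates with sum one. There exist $\varepsilon>0$, transmission probabilities $p$, and frame sources for two of the users with rates at least $(1+\varepsilon)\theta_i(r)$, such that the system is stable for all choices of the other sources with rates $(1+\varepsilon)\theta_j(r)$. In particular, the other sources may be Bernoulli.
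\item $R_3\geq0.45>4/9$.
\item There are absolute constants $c,C>0$ such that, for all $N\geq3$,
\begin{equation}
\frac cN\leq R_N-\Big(1-\frac1N\Big)^{N-1}\leq\frac{C\log N}{N}.\label{main}
\end{equation}
\end{enumerate}

\begin{proof}
Part 1 follows from Propositions~\ref{prop:criterion} and~\ref{prop:boundary}, and the resulting rate vector is outside $\C$ by \eqref{outside}. If all $\lambda_i$ are equal, Proposition~\ref{prop:criterion} allows us to give every user a copy of the same frame source. Part 2 is then Example~\ref{ex:three}. The lower bound in \eqref{main} follows from Proposition~\ref{prop:many} for large $N$, and from Proposition~\ref{prop:boundary} with $r_i=1/N$ for the finitely many remaining values. The upper bound follows from Proposition~\ref{prop:upper}, since $(1-1/N)^{N-1}\geq\e^{-1}$.
\end{proof}

\begin{remark}
The condition $N\geq3$ is necessary, because the two-user argument of \cite{rao} applies to our sources. Consider a stable system with two users and positive rates. As in Proposition~\ref{prop:upper}, we may assume that $\lambda_1\leq p_1(1-p_2)$. As long as $Q_2>0$, user 1 is a single queue with Bernoulli service. Its long-run departure rate is $\lambda_1$, so it transmits in a fraction $q=\lambda_1/(1-p_2)$ of the slots. If $\lambda_2>p_2(1-q)$, a long second queue diverges with positive probability. Hence $\lambda\leq\theta(q,p_2)$, and $\lambda\in\C$.
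\end{remark}

\section{Final remarks and suggestions for further research}\label{sect:final}

\paragraph{Interpretation.}
The sign of $\Gamma$ in \eqref{second} can be understood as follows. Near criticality, users 1 and 2 each have one short idle period per frame. When these periods are disjoint, each user benefits from the other's silence and empties its buffer sooner. When they overlap, part of this benefit is lost and both periods shrink. Long idle periods thus occur precisely at the phases where they do not coincide. Although the phases are independent, the two queues become negatively correlated, in contrast with the systems of \cite{anantharam,luo}. Their packets collide less often than those of independent users, and the critically loaded users collect the slots that are saved. There is no conflict with the coding theorem of \cite{massey}, since an ALOHA user learns whether its own packet got through.

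\paragraph{Arrivals without memory.}
The mechanism needs bursts that recur at nearly regular times. It does not apply when all arrivals are independent from slot to slot, which is the setting of \cite{rao}. Our result does show that a proof for that setting has to use more than the independence of the users, their rates, and the geometric mixing of their sources.

\paragraph{Further research.}
We do not know whether the logarithm in \eqref{main} is needed. The proof of Proposition~\ref{prop:upper} makes no use of the independence between the sources, so there may be room for improvement. The exact value of $R_3$ is also unknown. Finally, Lemma~\ref{lem:frames} is a limit statement, and it would be useful to know how short the frames can be.

\appendix
\section*{Appendix}

\section{The vacation system with long frames}\label{app:frames}

In this appendix we prove Lemma~\ref{lem:frames}. All user indices run over $1,\dots,k$, except in the definition of $C_i$ below. For each $n$ we take a two-sided stationary version of the vacation system, constructed as in the proof of Lemma~\ref{lem:vacation}. In this version the sources are stationary, mutually independent, and independent of the variables $B_j(t)$. Let $\sigma_{i,m}$, $m\in\Z$, be the first slots of the frames of user $i$, numbered so that $\sigma_{i,0}\leq0<\sigma_{i,1}$. Let $b_i=\lceil\lambda_i(n+\frac12)\rceil$.

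A queue is nonempty directly after an arrival, and the arrivals of a frame occupy its first $b_i$ slots. Therefore the times $t\in(\sigma_{i,m},\sigma_{i,m+1}]$ with $Q_i(t)>0$ form an initial segment $(\sigma_{i,m},\sigma_{i,m}+L_{i,m}]$.

\paragraph{Step 1: frames start with an empty queue.}
The variables $C_i(t)=B_i(t)\prod_{j\leq N,\,j\neq i}(1-B_j(t))$ are independent over $t$, and their mean exceeds $\lambda_i$ by \eqref{condA}. A packet leaves whenever $C_i(t)=1$ and $Q_i(t)>0$. If $Q_i$ were positive at all times up to $\sigma_{i,m}$, the strong law would give $Q_i(t)\to\infty$ as $t\to-\infty$. By stationarity this has probability zero.

Hence, if $Q_i(\sigma_{i,m})>0$, there is an $l\geq1$ such that $Q_i(\sigma_{i,m-l})=0$ and $Q_i>0$ on $(\sigma_{i,m-l},\sigma_{i,m}]$. There are at least $ln-1$ slots strictly between these two times, and fewer than $lb_i$ of them have $C_i=1$. Conditionally on the sources, Hoeffding's inequality bounds the probability of the latter event by $\e^{-c'ln}$, for some $c'>0$ and all large $n$. Summing over $l$, we see that $Q_i(\sigma_{i,m})=0$ with probability tending to one, for each fixed $i$ and $m$. Consequently, with probability tending to one, exactly $b_i$ packets leave during the $m$th busy segment.

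\paragraph{Step 2: pass to the limit.}
The array $(\sigma_{i,m}/n)$ converges in distribution, in the product topology, to $(\phi_i+m)$, where the $\phi_i$ are independent and uniform on $(-1,0]$. Take a subsequence along which $\tau_n$ tends to its lower limit and $(L_{i,m}/n)$ converges jointly with this array, to limits $\beta_{i,m}\in[0,1]$. Put
\[
I_{i,m}=[\phi_i+m,\phi_i+m+\beta_{i,m}),\qquad I_i=\bigcup_mI_{i,m}.
\]
Given the past, the probability of a departure from queue $i$ in slot $t$ is
\[
s\,p_i\one\{Q_i(t)>0\}\prod_{j\neq i}\big(1-p_j\one\{Q_j(t)>0\}\big).
\]
The departure indicators minus these probabilities are bounded martingale differences. By Doob's inequality, their sums over subintervals of $[-Mn,Mn]$ are uniformly $o(n)$ in probability, for each fixed $M$. After division by $n$, the sum of the conditional probabilities over a busy segment is the integral of a step function, and it depends continuously on finitely many scaled endpoints. Step 1 therefore gives, almost surely,
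\begin{equation}
p_i\int_{I_{i,m}}\prod_{j\neq i}\big(1-p_j\one_{I_j}(y)\big)\,dy=a_i\qquad\text{for all }i\text{ and }m.\label{limitbalance}
\end{equation}
Averaging the silence probability over slots $1,\dots,n$ and using bounded convergence, we also obtain
\begin{equation}
\liminf_{n\to\infty}\tau_n=\E\int_0^1\prod_i\big(1-p_i\one_{I_i}(y)\big)\,dy.\label{limitsilence}
\end{equation}

\paragraph{Step 3: compare with a periodic pattern.}
The lengths $\beta_{i,m}$ may depend on $m$. Let $\beta_i=\sup_m\beta_{i,m}$, and regard the corresponding arc $J_i$ as a periodic subset of $\mathbb R$, so that $I_i\subset J_i$. Replacing $I_j$ by $J_j$ in the integrand of \eqref{limitbalance} turns the equality into the inequality $\leq$. Taking the supremum over $m$ then shows that $\beta$ satisfies \eqref{admissible}. Hence $\beta\leq\beta(\phi)$, and the integral in \eqref{limitsilence} is at least $\tau(\phi)$. This proves Lemma~\ref{lem:frames}.\qed

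\section{The second-order expansion for many users}\label{app:many}

In this appendix we prove Proposition~\ref{prop:many}. We use the notation
\[
\alpha=\tfrac1{36},\qquad\nu=\tfrac32\alpha=\tfrac1{24},\qquad r=\frac1N,\qquad p=\frac3{2N},\qquad\ell=-\log(1-p),\qquad g=-k\log(1-r).
\]
Then $g=\alpha+\O(1/N)$ and $k\ell=\nu+\O(1/N)$. All $a_i$ are equal to $a=(1+\eta/N)\,r(1-r)^{k-1}$. The ratio of the two sides of \eqref{condA} tends to $\frac23\e^{\alpha/2}<1$, so this condition holds for large $N$. Condition \eqref{condB} reads
\begin{equation}
\e^g\,\E\tau>1+\eta/N.\label{goal}
\end{equation}

Define the function $F=\ell\sum_{i\leq k}\one_{J_i}-g$ on $\T$, and note that $|F|\leq1$. Equations \eqref{tau} and \eqref{balance} become
\begin{equation}
\e^g\tau=\int_\T\e^{-F},\qquad\int_{J_i}\e^{-F}=\hat\beta,\qquad\text{where}\qquad\hat\beta=\frac23\Big(1+\frac\eta N\Big)\frac{1-p}{1-r}.\label{Fbalance}
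\end{equation}
Below, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\T)$, and all implied constants are absolute.

\paragraph{Step 1: eliminate the first-order terms.}
Summing the second equation of \eqref{Fbalance} over $i$ gives $\int(F+g)\e^{-F}=k\ell\hat\beta$. Expansion of the logarithms shows that
\[
k\ell\hat\beta=g\Big(1+\frac\eta N-\frac{p-r}2+\O(N^{-2})\Big)=g+\frac\alpha N\Big(\eta-\frac14\Big)+\O(N^{-2}).
\]
We have $(1-g)\e^{-F}=(1+F)\e^{-F}-(F+g)\e^{-F}$, and $(1+F)\e^{-F}=1-F^2/2+\O(|F|^3)$ has no linear term. Therefore
\begin{equation}
(1-g)\big(\e^g\tau-1\big)=\frac\alpha N\Big(\frac14-\eta\Big)-\frac12\|F\|^2+\O\big(\|F\|_\infty^3+N^{-2}\big).\label{expansion}
\end{equation}

\paragraph{Step 2: bound the fluctuations.}
For an arc $I$, let $\Delta(I)=\big|\#\{i:\phi_i\in I\}-k|I|\big|$. Let $\Omega$ be the event that $\Delta(I)\leq N^{0.55}$ for all arcs, and $\Delta(I)\leq N^{0.35}$ for all arcs of length at most $N^{-0.4}$. Apply Bernstein's inequality, with half these deviations, to the arcs whose endpoints are multiples of $1/N$. Approximating every other arc by such arcs from the inside and the outside, we find that $\Omega$ fails with probability $\O(N^2\e^{-c'N^{0.1}})=o(1/N)$, for some $c'>0$. In this step and the next we work on $\Omega$.

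Let $J_i^0=[\phi_i,\phi_i+\frac23)$ and $d_i=\beta_i-\frac23$. We write
\[
F=Z+D+\O(1/N),\qquad Z=\ell\sum_i\Big(\one_{J_i^0}-\frac23\Big),\qquad D=\ell\sum_i\big(\one_{J_i}-\one_{J_i^0}\big).
\]
The definition of $\Omega$ gives $\|Z\|_\infty=\O(N^{-0.45})$. By \eqref{Fbalance},
\begin{equation}
d_i=\int_{J_i}\big(1-\e^{-F}\big)+\O(1/N),\label{di}
\end{equation}
so that $d:=\max_i|d_i|\leq2\|F\|_\infty+\O(1/N)$. User $i$ contributes to $D(y)$ only if the endpoint $e_i=\phi_i+\frac23$ is within distance $d$ of $y$. Hence $\|D\|_\infty\leq\ell(2kd+N^{0.55})$, and
\[
\|F\|_\infty\leq4k\ell\,\|F\|_\infty+\O(N^{-0.45}).
\]
Since $4k\ell\to1/6$, both $\|F\|_\infty$ and $d$ are $\O(N^{-0.45})$.

\paragraph{Step 3: linearise the balance equations.}
Define the operator $K$ by $(Kf)(y)=\int_{y-2/3}^yf$. Its norm on $L^2(\T)$ is at most $2/3$. Fix $y$ and consider the users for which $e_i$ is within distance $3\|F\|_\infty+N^{-0.45}$ of $y$. For large $N$ they include all users that contribute to $D(y)$. For each of them, $J_i$ differs from $[y-\frac23,y)$ by a set of length $\O(N^{-0.45})$, so \eqref{di} gives
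\[
d_i=(KF)(y)+\O(N^{-0.9}).
\]
In a local coordinate around $y$, the contribution of such a user to $D(y)/\ell$ is
\[
\one\{e_i>y-d_i\}-\one\{e_i>y\},
\]
which is nondecreasing in $d_i$. The sum therefore lies between the two values obtained by replacing every $d_i$ with $(KF)(y)\pm C'N^{-0.9}$, for a suitable constant $C'$. Each of these values is, up to its sign, the number of points $e_i$ in an arc of length $\O(N^{-0.45})$. On $\Omega$ both are equal to $k(KF)(y)+\O(N^{0.35})$. Thus $F=Z+\nu KF+\O(N^{-0.65})$, uniformly on $\T$. Since $\|Z\|=\O(N^{-0.45})$, it follows that
\begin{equation}
\|F\|^2=\big\|(1-\nu K)^{-1}Z\big\|^2+\O(N^{-1.1}).\label{linear}
\end{equation}

\paragraph{Step 4: compute the second-order term.}
Write $(1-\nu K)^{-1}Z=Z+\nu KZ+U$. The Neumann series gives $\|U\|\leq\frac12\nu^2\|Z\|$ and $\|\nu KZ+U\|\leq\nu\|Z\|$. Hence, for all phases,
\begin{equation}
\big\|(1-\nu K)^{-1}Z\big\|^2\leq(1+2\nu^2)\|Z\|^2+2\nu\langle Z,KZ\rangle.\label{neumann}
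\end{equation}
The complements of the $J_i^0$ are independent, uniformly placed arcs of length $1/3$. Therefore
\[
\E\,Z(y)Z(y-u)=k\ell^2\Big[\Big(\frac13-\operatorname{dist}(u,\Z)\Big)^+-\frac19\Big].
\]
Taking $u=0$, and integrating over $0\leq u\leq2/3$, we obtain respectively
\[
\E\|Z\|^2=\frac29\,k\ell^2=\frac\alpha{2N}+\O(N^{-2}),\qquad\E\langle Z,KZ\rangle=-\frac1{54}\,k\ell^2=-\frac1{12}\E\|Z\|^2.
\]
The negative sign of the second expectation is the source of the gain. As $1+2\nu^2-\nu/6=1-1/288$, Equations \eqref{linear} and \eqref{neumann} yield
\[
\E\|F\|^2\leq\frac\alpha{2N}\Big(1-\frac1{288}\Big)+o(1/N).
\]
Here the complement of $\Omega$ contributes $o(1/N)$, because $|F|\leq1$. For the same reason, and by Step 2, $\E\|F\|_\infty^3=o(1/N)$. Taking expectations in \eqref{expansion} gives
\[
\e^g\,\E\tau-1\geq\frac1N\cdot\frac\alpha{1-\alpha}\Big(\frac1{1152}-\eta\Big)+o(1/N).
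\]
The coefficient of $1/N$ exceeds $\eta$ precisely when $\eta<\alpha/1152=1/41472$, which is true for $\eta=10^{-5}$. This proves \eqref{goal} for large $N$, and with it Proposition~\ref{prop:many}.\qed

\end{document}
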